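\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\M}{{\cal M}}
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cost}{{\it cost}}
\newcommand{\ucost}{\overline{\it cost}}
\newcommand{\costs}{{\it cost}_{\rm sure}}
\newcommand{\costsf}{{\it cost}_{{\rm sure},<\infty}}

\title{Minimizing Expected Cost Under a Sure Parity Constraint: A Short Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Solving Parity-MDPs by Contraction}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a parity-MDP, a system must satisfy a parity condition on every play, and wants to minimize its expected mean cost. Almagor, Kupferman, and Velner proved that the optimal value, both over all strategies and over finite-memory strategies, can be computed in polynomial time with an oracle for parity games. Both problems are thus in NP$\cap$co-NP, and both are as hard as parity games.

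We give a short proof of this result. Its difficult half concerns finite memory. There, the known proof recognizes certain end components by a gadget reduction to games with two objectives, and finds the maximal ones by a nested decomposition. We replace all of this by one loop: solve the parity game, contract a bottom component of a memoryless winning strategy, and repeat until the system wins nowhere. Only ordinary parity games, no larger than the input, are solved, and the only fact about games that we use is memoryless determinacy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

{\em Synthesis\/} turns a specification into a system that satisfies it in every environment~\cite{PR89}. For $\omega$-regular specifications, this amounts to winning a parity game. Correct systems may still differ greatly in the resources they consume, and it is natural to ask for one that is cheap on average when the environment behaves randomly.

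Almagor, Kupferman, and Velner~\cite{AKV16} modeled this question by {\em parity-MDPs}. A strategy has to win a parity game against an adversary, and its cost is its expected mean payoff against a given stochastic environment. They showed that the infimum of the costs need not be attained, and that it may increase when only finite-memory strategies are allowed. Their main result is that each of the two infima can be computed in polynomial time given an oracle for parity games, and that neither problem is easier than parity games. We prove this result in full, as Theorems~\ref{thm:infinite} and~\ref{thm:finite} below.

In both cases, the task is to find the end components in which a winning strategy can stay while playing almost optimally. For unrestricted strategies, these are the components whose maximal rank is even, and they are easy to find. For finite-memory strategies, they are the {\em super-good\/} components of~\cite{AKV16}. Their definition asks for a strategy with both a sure and an almost-sure guarantee, and most of the original proof is devoted to recognizing them and isolating the maximal ones.

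Our observation is that the components can be built from below, without ever testing a candidate. A bottom strongly connected component of a {\em memoryless\/} winning strategy is a suitable component. Inside it, the system can travel to any state with probability~$1$, and wins if it never arrives. We may therefore treat the component as a single vertex that belongs to the system. We give this vertex no self-loop, so a winning strategy in the contracted game has to reveal something new. When the system no longer wins from any vertex, all the components have been found.

\subsection{Related Work}
\label{sec:related}

Worst-case guarantees were combined with expected performance by Bruy\`ere et al.~\cite{BFRR14}. Mean-payoff MDPs with an almost-sure parity constraint were solved in~\cite{CHJS10,CD11}. Sure parity constraints have since been combined with probabilistic parity and reachability objectives~\cite{BRR17,CP19,BGR20,BKW24}, with learning~\cite{KPR18}, and with an additional adversary~\cite{CP19,DG26,YT26}. The closest of these works are discussed in Section~\ref{sec:comparison}.

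Several ingredients below are not new. From~\cite{AKV16} we take the restriction to the winning region, the replacement of costs by the values of end components, and the strategy that alternates between saving cost and visiting the maximal rank, giving up if this takes too long. Related constructions appear in~\cite{CHJS10,BFRR14}. Section~\ref{sec:infinite} is a compact version of that argument, arranged to serve both theorems. Collapsing an end component to a controlled vertex is a standard operation on MDPs~\cite{dA97}, which has also been applied incrementally~\cite{BCC14,CDHS21}. Our contribution is in Section~\ref{sec:finite}: winning strategies of the contracted parity game choose what to collapse, and we show that this finds exactly what finite memory can achieve. We have not seen this argument elsewhere.

\section{Parity-MDPs}
\label{sec:prelim}

A {\em parity-MDP\/} is a tuple $\M=\langle S_1,S_2,s_0,E,P,\cost,\alpha\rangle$. The finite set of states $S$ is partitioned into the states $S_1$ of Player~1 (the system) and $S_2$ of Player~2 (the environment), and $s_0$ is the initial state. The edge relation $E\subseteq S\times S$ gives each state at least one successor. For $s\in S_2$, we have a rational distribution $P(s,\cdot)$ on the successors of $s$, some of which may have probability~$0$. Each state $s$ has a cost $\cost(s)\in\Nat$ and a rank $\alpha(s)\in\Nat$. Numbers are given in binary, and $W$ denotes the maximal cost.

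A {\em play\/} is an infinite path. It is {\em winning\/} if the maximal rank it visits infinitely often is even; this does not depend on any finite prefix. A {\em strategy\/} maps each history that ends in $S_1$ to a successor of its last state. It has {\em finite memory\/} if it is computed by a finite automaton that reads the history, and is {\em memoryless\/} if it depends only on the last state.\footnote{In~\cite{AKV16}, moves are named by actions, which makes no difference here. Also, the memory update there is written for states of $S_1$ only, but the strategies constructed there react to visits to arbitrary states. We use this standard reading.} A strategy is {\em winning\/} from $s$ if every play from $s$ that is consistent with it is winning, whatever its probability.

When Player~2 moves according to $P$, a strategy $f$ and a starting state induce a random play $X_0,X_1,\ldots$. We put
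\[
\cost(f)=\liminf_{m\to\infty}\frac1m\sum_{j<m}\Ex_f[\cost(X_j)],
\]
and write $\ucost(f)$ for the corresponding $\limsup$. The infimum of $\cost(f)$ over all strategies from $s_0$ is $\cost(\M)$. The infimum over winning strategies is $\costs(\M)$, and the infimum over finite-memory winning strategies is $\costsf(\M)$, where $\inf\emptyset=\infty$. As each step costs between $0$ and $W$, we have the following.
\begin{itemize}
\item[$(*)$] Suppose that $f'$ acts like $f$ along a set of plays that has probability at least $1-p$ under $f$. Then $\Ex_f[\cost(X_j)]$ and $\Ex_{f'}[\cost(X_j)]$ differ by at most $pW$, for every~$j$.
\end{itemize}

We abbreviate strongly connected component by SCC. A {\em bottom\/} SCC (BSCC) is one that no edge leaves. We rely on three classical facts.

\begin{theorem}
\label{thm:classical}
\begin{enumerate}
\item {\rm \cite[Chapter~9]{Put94}} In an MDP with rational costs, $\cost(\M)$ is attained by a memoryless strategy and can be computed in polynomial time.
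\item {\rm \cite{EJ91,Zie98}} In a parity game, every state is won by one of the players, and each player has a memoryless strategy that wins from all the states he wins. Hence, deciding the winner is in NP$\cap$co-NP.
\item {\rm \cite[Chapter~10]{BK08}} With probability $1$, a finite Markov chain enters a BSCC and visits all its nodes infinitely often. If a set is reached with probability $1$, then the expected time to reach it is finite.
\end{enumerate}
\end{theorem}

An oracle for the winner of a parity game also yields a memoryless winning strategy: go over the edges of Player~1, and delete an edge whenever its source has another one and the winning region is unaffected. By computing a value {\em in NP$\cap$co-NP\/} we mean computing it in polynomial time with an oracle in this class. Comparing the value with a threshold is then in ${\rm P}^{\text{NP}\cap\text{co-NP}}=\text{NP}\cap\text{co-NP}$~\cite{Bra79}.

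\paragraph*{Normalization}
Solve $\M$ as a parity game, and let $\sigma_0$ be a memoryless strategy that wins from the whole winning region of Player~1. If $s_0$ is outside this region, then both sure costs are $\infty$. Otherwise, we restrict $\M$ to the region, which neither Player~2 nor a winning strategy ever leaves. Next, we delete the edges of probability $0$. A winning strategy remains winning. Conversely, a strategy that wins without these edges wins with them too, if it switches to $\sigma_0$ when one of them is first taken. This changes neither its cost nor the finiteness of its memory. Thus, from now on, {\em $\sigma_0$ wins from every state, and all the edges of Player~2 have positive probability}.

\paragraph*{End Components}
A nonempty set $C\subseteq S$ is an {\em end component\/} (EC) if it induces a strongly connected graph, each of its states has a successor in $C$, and all the successors of states in $C\cap S_2$ are in $C$. Under every strategy, the states visited infinitely often form an EC with probability~$1$~\cite{dA97,BK08}. An EC is {\em good\/} (a GEC) if its maximal rank is even. We write $\M|_C^s$ for the restriction of $\M$ to $C$ with initial state $s$.

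For states $s$ and $t$ of an EC $C$, a {\em route\/} from $s$ to $t$ in $C$ is a finite-memory strategy in $\M|_C^s$ that reaches $t$ with probability~$1$. To {\em run\/} a route is to follow it until $t$ is reached. Routes always exist: let Player~1 move along shortest paths to $t$. A route is {\em safe\/} if all its plays that never reach $t$ are winning. We call $C$ {\em navigable\/} if it is good and has a safe route from each of its states to each of its states. This is our counterpart of the super-good ECs of~\cite{AKV16}.

\section{Solving Parity-MDPs}
\label{sec:solving}

The two sure costs can differ~\cite{AKV16}. We will return to the following instance.

\begin{example}
\label{ex:gap}
Let $S_1=\{a,b,t\}$ and $S_2=\{r\}$. There is a cycle $a\to b\to r\to t\to a$, there are self-loops on $a$ and $b$, and there is an edge $r\to b$. The two edges leaving $r$ are equally likely. The ranks are $\alpha(b)=0$, $\alpha(a)=\alpha(r)=1$, and $\alpha(t)=2$. State $a$ costs $0$ and the others cost $1$. Player~1 would like to spend his time in $a$, but must then visit $t$ again and again, and each attempt to do so may fail.
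\end{example}

Both sure costs are parity-games hard. Indeed, equip a parity game with uniform probabilities and zero costs. Then both are $0$ if Player~1 wins, and $\infty$ otherwise.

Both upper bounds use the following MDP. For a family $\C$ of disjoint ECs, let
\[
v(s)=\begin{cases}\cost(\M|_C^s)&\text{if } s\in C\in\C,\\ W&\text{if $s$ is in no member of $\C$,}\end{cases}
\]
and let $\M_\C$ be $\M$ with the cost function $v$. By Theorem~\ref{thm:classical}(1), we can compute $v$, and then $\cost(\M_\C)$, in polynomial time. The two algorithms differ only in the choice of~$\C$.

\subsection{Infinite-Memory Strategies}
\label{sec:infinite}

\begin{theorem}
\label{thm:infinite}
Given a parity-MDP $\M$, the value $\costs(\M)$ can be computed in polynomial time with an oracle for parity games, and thus in NP$\cap$co-NP. The problem is parity-games hard.
\end{theorem}

We state the two lemmas of this section so that they cover finite memory as well. The first says that winning is almost free inside a GEC.

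\begin{lemma}
\label{lem:value}
Let $C$ be a GEC, $s\in C$, and $\epsilon>0$. There is a winning strategy $f$ from $s$ with $\ucost(f)\le\cost(\M|_C^s)+\epsilon$. If $C$ is navigable, then $f$ can be chosen to have finite memory.
\end{lemma}

\begin{proof}
Let $g$ be a memoryless strategy that attains $c=\cost(\M|_C^s)$, and let $t$ have the maximal rank in $C$. Fix a route for every pair of states of $C$, a safe one if $C$ is navigable, and let $L$ bound their expected lengths. Given $\eta>0$, choose $N\ge1$ such that $2LW\le\eta N$ and the first $N$ steps of $g$ have expected total cost at most $N(c+\eta)$.

Let $f$ be the finite-memory strategy that repeats the following {\em round\/}: follow $g$ for $N$ steps, run the route to $t$, and run the route back to $s$. A round has expected total cost at most $N(c+2\eta)$. The first $m$ steps fall within the first $\lceil m/N\rceil$ rounds, and costs are nonnegative, so $\ucost(f)\le c+2\eta$. A play that completes infinitely many rounds stays in $C$ and visits $t$ infinitely often, so it is winning. Any other play stays in one route forever, and is winning if the routes are safe. This settles the navigable case.

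In general, give round $i\ge1$ a deadline that it misses with probability at most $\eta2^{-i}$, and let $f'$ follow $f$ but switch to $\sigma_0$ when a deadline is missed. Every play of $f'$ completes infinitely many rounds or ends by following $\sigma_0$, so $f'$ is winning. By $(*)$, we have $\ucost(f')\le c+2\eta+\eta W$. In both cases, a small enough $\eta$ will do. \qed
\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $\F$ be the class of winning strategies, or that of finite-memory winning strategies. Let $\C$ be a family of disjoint ECs such that
\begin{itemize}
\item[(a)] for all $s\in C\in\C$ and $\epsilon>0$, some $f\in\F$ from $s$ has $\ucost(f)\le v(s)+\epsilon$, and
\item[(b)] under every $f\in\F$ from $s_0$, with probability $1$ the play eventually stays in one member of $\C$.
\end{itemize}
Then the infimum of $\cost(f)$ over the strategies $f\in\F$ from $s_0$ is $\cost(\M_\C)$.
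\end{lemma}

\begin{proof}
Thanks to $\sigma_0$, the conclusion of (a) holds also for states in no member of $\C$. Let $g$ be memoryless and optimal in $\M_\C$. Its cost is the $\liminf$ of the averages of $\Ex_g[v(X_n)]$, so $\Ex_g[v(X_n)]\le\cost(\M_\C)+\epsilon$ for some $n$. Follow $g$ for $n$ steps, and then follow the strategy that (a) provides for $X_n$. The resulting strategy is in $\F$, and its cost is at most $\cost(\M_\C)+2\epsilon$.

Conversely, let $f\in\F$, and let $A_n$ be the event that $X_n,X_{n+1},\ldots$ all lie in one member of $\C$. By (b), $\Pr(A_n)\to1$. For a history $h=s_0\ldots s_n$ of positive probability, let $f_h$ be the continuation of $f$ from $s_n$, and let $p_h=\Pr(\neg A_n\mid h)$. We claim that
\[
\cost(f_h)\ge v(s_n)-p_hW.
\]
If $s_n$ is in no member of $\C$, then the right-hand side is $0$. If $s_n\in C\in\C$, modify $f_h$ to take an edge inside $C$ whenever it would leave $C$. This gives a strategy in $\M|_C^{s_n}$, whose cost is at least $v(s_n)$, and the claim follows from $(*)$. Since $\liminf$ is superadditive, averaging over $h$ gives $\cost(f)\ge\Ex_f[v(X_n)]-W\Pr(\neg A_n)$ for every $n$. Hence $\cost(f)\ge\limsup_n\Ex_f[v(X_n)]\ge\cost(\M_\C)$. \qed
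\end{proof}

\begin{proof}[of Theorem~\ref{thm:infinite}]
We find the maximal GECs by the usual pruning. Start with $U=S$, and suppose that some SCC $C$ of the graph induced by $U$ is not a GEC. Then $C$ has a state that has no successor in $C$, or belongs to Player~2 and has a successor outside $C$, or has a rank that is odd and maximal in $C$. No GEC contained in $C$ includes this state. Remove the state from $U$ and repeat. Throughout, every GEC of $\M$ stays inside an SCC of $U$, and at the end these SCCs form a family $\C$ of disjoint GECs.

Lemma~\ref{lem:value} gives condition (a). Under a winning strategy, the states visited infinitely often form a GEC with probability $1$, which gives (b). By Lemma~\ref{lem:reduce}, $\costs(\M)=\cost(\M_\C)$. \qed
\end{proof}

\subsection{Finite-Memory Strategies}
\label{sec:finite}

\begin{theorem}
\label{thm:finite}
Given a parity-MDP $\M$, the value $\costsf(\M)$ can be computed in polynomial time with an oracle for parity games, and thus in NP$\cap$co-NP. The problem is parity-games hard.
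\end{theorem}

Let $\C$ be a family of disjoint ECs. We call its members {\em blocks}, and call a state {\em free\/} if it is in no block. The {\em contracted game\/} $\G_\C$ is the following parity game.
\begin{itemize}
\item Its vertices are the blocks and the free states. We write $[s]$ for the block of $s$, or for $s$ itself if it is free.
\item A free state keeps its owner and its rank. A block belongs to Player~1, and its rank is the maximal rank of its states.
\item Every edge $(s,t)$ of $\M$ is kept as an edge from $[s]$ to $[t]$, unless $s$ and $t$ are in the same block.
\end{itemize}
Thus, blocks have no self-loops. A block with no outgoing edge is a dead end, where Player~1 loses (for the oracle, replace it by a sink of rank $1$). As blocks are ECs, an edge that leaves a block starts at a state of Player~1.

The algorithm starts with $\C=\emptyset$, and repeats the following two steps as long as Player~1 wins from some vertex $x$ of $\G_\C$.
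\begin{enumerate}
\item Take a memoryless strategy $\sigma$ that wins from $x$. In the graph in which Player~1 has only the edges chosen by $\sigma$, take a BSCC $B$ that is reachable from $x$.
\item Add the block $D=\{s:[s]\in B\}$ to $\C$, and discard the old blocks that it contains.
\end{enumerate}

Since $\sigma$ is winning, $B$ has no dead end, and all the infinite paths in $B$ are winning. In particular, $B$ is not a single block. So every iteration decreases the number of blocks plus twice the number of free states, and there are fewer than $2|S|$ iterations.

\begin{lemma}
\label{lem:sound}
Every block that the algorithm creates is a navigable EC.
\end{lemma}

\begin{proof}
Assume that the current blocks are navigable ECs, and consider the new block $D$. Since $B$ is a BSCC without dead ends and the old blocks are ECs, $D$ is an EC. Some infinite path in $B$ visits all its vertices infinitely often, so the maximal rank of $B$, which is that of $D$, is even.

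We lift $\sigma$ to a finite-memory strategy $\hat\sigma$ that can start anywhere in $D$ and stays in $D$. At a free state of Player~1, it takes the edge chosen by $\sigma$. On entering, or starting in, an old block $C$, it runs a safe route in $C$ to a state of maximal rank in $C$. It then runs a safe route in $C$ to the source of the edge that $\sigma$ chooses at $C$, and takes this edge.

Every play of $\hat\sigma$ is winning. Indeed, a play that stays in one route forever is winning because the route is safe. Any other play traces an infinite path in $B$, and during each visit to a vertex, the maximal rank it sees is exactly the rank of that vertex. So it is winning because the path is.

Moreover, each route terminates with probability $1$. The vertices that $\hat\sigma$ traces thus form a Markov chain whose graph is $B$, and every vertex of $B$ is reached with probability~$1$. To obtain a safe route from $s$ to $t$ in $D$, follow $\hat\sigma$ from $s$ until $[t]$ is reached, and then, if $[t]$ is an old block, run a safe route to $t$ inside it. \qed
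\end{proof}

\begin{lemma}
\label{lem:complete}
Let $\C$ be the final family of blocks. Under every finite-memory winning strategy, with probability $1$ the play eventually stays in one block.
\end{lemma}

\begin{proof}
The strategy induces a finite Markov chain on the reachable pairs of a state and a memory value, and all the infinite paths in this chain are winning. It suffices to show that the states of each BSCC $K$ of the chain lie in one block. Assume that they do not. We show that Player~1 then wins from some vertex of $\G_\C$, so the algorithm would not have stopped.

Player~1 keeps a token on a node of $K$ whose state $s$ satisfies that $[s]$ is the current vertex. He starts with an arbitrary node of $K$.
\begin{itemize}
\item At a free state of Player~1, he advances the token along its only edge and copies this move.
\item At a free state of Player~2, he advances the token according to the move of Player~2. The token stays in $K$, as $K$ is a BSCC.
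\item At a block $C$, he advances the token along a path in $K$ until its state first leaves $C$, and plays the last edge of this path. Such a path exists, as $K$ is strongly connected and not all its states are in $C$.
\end{itemize}
Player~1 thus never meets a dead end, and the token follows an infinite path in $K$. The maximal rank $k$ that the token sees infinitely often is therefore even. Let $k'$ be the maximal rank that the play in $\G_\C$ sees infinitely often. Each visit to a block stands for finitely many states of no higher rank, so $k'\ge k$. Suppose that $k'$ is odd. Blocks have even ranks by Lemma~\ref{lem:sound}, so $k'$ is the rank of a free state that is visited infinitely often. The token makes these visits too, so $k'=k$, which is even, a contradiction. Hence the play is winning. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:finite}]
Let $\C$ be the final family of blocks, and let $\F$ be the class of finite-memory winning strategies. Lemmas~\ref{lem:sound} and~\ref{lem:value} give condition (a) of Lemma~\ref{lem:reduce}, and Lemma~\ref{lem:complete} is condition (b). Hence $\costsf(\M)=\cost(\M_\C)$. Including the normalization, we solve at most $2|S|+1$ parity games, each with at most $|S|$ vertices. All the other steps take polynomial time. \qed
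\end{proof}

In Example~\ref{ex:gap}, the whole state space is a GEC, so $\costs(\M)=0$. The only memoryless winning strategy moves from $a$ to $b$ and loops there, so the first block is $\{b\}$. The contraction removes the loop on $b$. Player~2 then wins everywhere by always returning from $r$ to $\{b\}$, and the algorithm stops with $\costsf(\M)=1$. If the rank of $r$ is changed to $0$, then Player~1 still wins after $\{b\}$ is contracted, the final block is $S$, and $\costsf(\M)=0$.

\subsection{Comparison with Related Work}
\label{sec:comparison}

The finite-memory proof in~\cite{AKV16} first shows that intersecting super-good ECs can be united. It recognizes such ECs by inserting a gadget at the states of the environment, which yields a parity-B\"uchi game, and solves this game as a mean-payoff parity game. It then finds the maximal ones by a recursive refinement for each odd rank. Two more lemmas show that finite-memory winning strategies end in such ECs.

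Later work keeps the gadget. Berthon, Randour, and Raskin~\cite{BRR17} reuse the reduction for sure parity with almost-sure reachability, and it is extended to several parity conditions in~\cite{BGR20}. Chatterjee and Piterman~\cite{CP19}, who study a second parity objective rather than costs, use a similar gadget and translate the resulting parity-B\"uchi game into a parity game. This can replace the detour through mean-payoff parity games, but not the other steps. The recent papers~\cite{DG26,YT26} treat stochastic games with $\omega$-regular soft objectives and do not address mean cost.

Here, Lemmas~\ref{lem:sound} and~\ref{lem:complete} take the place of all these steps. There is no gadget, no game with two objectives, no recursion on ranks, and no union lemma. The one notion that combines a sure and an almost-sure requirement, that of a safe route, appears only as an invariant and is never decided.

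The complexity bounds are those of~\cite{AKV16}. Since the reduction is to ordinary parity games, any bound for these carries over with polynomial overhead. This applies to the quasi-polynomial algorithm of~\cite{CJKLS17}, and would apply to the polynomial bounds announced in~\cite{Pre26}, which we neither use nor have checked.

\end{document}
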